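\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RN}{\mathbb R^N}
\newcommand{\NN}{\mathbf N}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A short proof of the Dunkl commutator theorem]
{A short proof of the commutator theorem\\ for Riesz transforms in the Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Lee, Li and Wick bounded the commutator of a Dunkl Riesz transform from above by the BMO norm for the orbit distance, and from below by the BMO norm for Euclidean balls. Dziuba\'nski and Hejna then showed that the Euclidean norm is an upper bound as well. We give a short proof of the resulting equivalence. It needs no size or smoothness estimate for the Riesz kernel, no Gaussian upper bound and no geometry of orbits. These are replaced by a Harnack inequality, a gradient bound and the second moment of the heat kernel, each proved in a few lines. The same three facts also treat compactness.
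\end{abstract}

\maketitle

\section{Introduction}

The classical Riesz transforms detect bounded mean oscillation: by the theorem of Coifman, Rochberg and Weiss \cite{CRW}, their commutators with a function $b$ are bounded on $L^p$ exactly when $b\in{\rm BMO}$. Replacing partial derivatives by the differential-difference operators of Dunkl \cite{Du} gives Riesz transforms attached to a finite reflection group. Their $L^p$ theory is due to Thangavelu and Xu \cite{TX} in dimension one and to Amri and Sifi \cite{AS} in general.

We first fix the setting. Let $R\subset\RN$ be a root system with $\|\alpha\|^2=2$ for $\alpha\in R$. Let $G$ be the group generated by the reflections $\sigma_\alpha(x)=x-\langle\alpha,x\rangle\alpha$, and let $\kappa\ge0$ be a $G$-invariant function on $R$. Put
$$d\omega(x)=\prod_{\alpha\in R}|\langle\alpha,x\rangle|^{\kappa(\alpha)}dx,\qquad \NN=N+\sum_{\alpha\in R}\kappa(\alpha),\qquad L^p=L^p(\RN,d\omega).$$
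For $1\le j\le N$, the Dunkl operator $T_j$ and the Riesz transform $R_j$ are given by
$$T_jf(x)=\partial_jf(x)+\sum_{\alpha\in R}\frac{\kappa(\alpha)}2\,\alpha_j\,\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle},\qquad R_j=-T_j(-\Delta)^{-1/2},$$
where $\Delta=\sum_jT_j^2$. All balls are Euclidean, and $g_E$ is the $\omega$-average of $g$ over $E$. Writing $\mathcal O(B)=\bigcup_{\sigma\in G}\sigma(B)$, we have two BMO norms,
$$\|b\|_*=\sup_B\,\big(|b-b_B|\big)_B,\qquad \|b\|_d=\sup_B\,\big(|b-b_{\mathcal O(B)}|\big)_{\mathcal O(B)}.$$
The sets $\mathcal O(B)$ are the balls of the orbit distance $d(x,y)=\min_{\sigma\in G}\|x-\sigma y\|$. Since $B\subset\mathcal O(B)$ and $\omega(\mathcal O(B))\le|G|\,\omega(B)$,
\begin{equation}\label{two norms}
\|b\|_*\le 2|G|\,\|b\|_d .
\end{equation}

Han, Lee, Li and Wick \cite[Theorem 1.3]{HLLW} proved that $[b,R_j]f=bR_jf-R_j(bf)$ satisfies
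\begin{equation}\label{HLLW}
\|b\|_*\lesssim\|[b,R_j]\|_{L^p\to L^p}\lesssim\|b\|_d,\qquad 1<p<\infty.
\end{equation}
Their proof rests on pointwise estimates for the kernel of $R_j$ that involve both distances. These come from the Gaussian bounds of Anker, Dziuba\'nski and Hejna \cite{ADH} and their refinement in \cite{DH1}. Dziuba\'nski and Hejna \cite{DH2} replaced $\|b\|_d$ by $\|b\|_*$, for a class of singular integrals that includes $R_j$. They also start from kernel estimates in two distances, and they split the function into $|G|+1$ pieces and the space into Weyl chambers. Both papers take the $L^p$ boundedness of the operator as known. For sparse bounds adapted to the orbit distance, see \cite{CH}.

We show that for $R_j$ all of this can be replaced by three elementary properties of the kernel $h_t(x,y)=h_t(y,x)$ of $H_t=e^{t\Delta}$.

\begin{theorem}\label{heat}
For all $t>0$ and $x,y,z\in\RN$,
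\begin{align}
h_t(x,y)&\le 2^{\NN/2}e^{\|y-z\|^2/4t}\,h_{2t}(x,z),\label{harnack}\\
\|\nabla_yh_t(x,y)\|&\le 2^{\NN/2}t^{-1/2}\,h_{2t}(x,y),\label{gradient}\\
\int\|x-y\|^2h_t(x,y)\,d\omega(y)&=2\NN t.\label{moment}
\end{align}
\end{theorem}

For $b\in L^1_{loc}(d\omega)$ we define $[b,R_j]f$ when $f$ is bounded and compactly supported and $bf\in L^2$. Such $f$ are dense in $L^p$, and the operator norm is taken over them. If $\|b\|_*<\infty$, the condition $bf\in L^2$ is automatic. By \eqref{two norms}, the next theorem contains \eqref{HLLW}.

\begin{theorem}\label{main}
Let $1<p<\infty$, $1\le j\le N$ and $b\in L^1_{loc}(d\omega)$. Then $[b,R_j]$ is bounded on $L^p$ if and only if $\|b\|_*<\infty$, and
$$\|b\|_*\lesssim\|[b,R_j]\|_{L^p\to L^p}\lesssim\|b\|_*,$$
with constants depending only on $p$, $N$, $R$ and $\kappa$.
\end{theorem}

The method also gives the known results on compactness. Part (i) below is \cite[Theorem 3.2]{DH2} for $R_j$, and part (ii) is the necessary condition of \cite{HLLW}.

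\begin{theorem}\label{compact}
Let $1<p<\infty$.
\begin{itemize}
\item[(i)] If $b$ is a $\|\cdot\|_*$-limit of compactly supported Lipschitz functions, then $[b,R_j]$ is compact on $L^p$.
\item[(ii)] If $[b,R_j]$ is compact on $L^p$, then $(|b-b_{B_n}|)_{B_n}\to0$ whenever the radii of the balls $B_n$ tend to $0$, or their radii tend to $\infty$, or their centres tend to $\infty$.
\end{itemize}
\end{theorem}

The idea is to estimate everything in the probability measure $h_t(x,y)\,d\omega(y)$. At scale $t$, the kernel of $R_j$ is $h_t$ multiplied by $(x_j-y_j)/\sqrt t$, and by \eqref{moment} this factor has bounded second moment. It can therefore be removed by the Cauchy--Schwarz inequality, and Chebyshev's inequality supplies all the decay we need. We never have to find out where the mass of $h_t(x,\cdot)$ lies, so the reflected singularities of the kernel need no separate treatment. The argument works for $p>2$, which suffices by duality and interpolation.

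What is new here is this route, and not the statements. The frame of the upper bound is Str\"omberg's sharp function argument \cite{J}, and that of the lower bound is the median method \cite{LOR,H}; both are used in \cite{HLLW}. Semigroup averages take the place of kernel regularity in earlier work such as \cite{DY,ACDH,JMP}. The estimate \eqref{gradient}, and the Lipschitz property behind \eqref{harnack}, are in \cite{ADH}. Moments of the Dunkl heat kernel go back to R\"osler and Voit \cite{RV}.

Section 2 lists the background we quote and proves Theorem \ref{heat}. Sections 3 and 4 prove the two halves of Theorem \ref{main}. The last two sections are not needed for that proof: Section 5 treats compactness, and Section 6 recovers the pointwise kernel estimates.

\section{Proof of Theorem \ref{heat}}

We use the following basic facts of Dunkl theory; see \cite{R3}. The measure $\omega$ is doubling, because
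\begin{equation}\label{volume}
\omega(B(x,r))\approx r^N\prod_{\alpha\in R}(|\langle\alpha,x\rangle|+r)^{\kappa(\alpha)}.
\end{equation}
The operators $T_j$ are skew-symmetric with respect to $\omega$, and they obey the product rule when one factor is $G$-invariant. The Dunkl transform is unitary on $L^2$. It turns $T_j$, $H_t$ and $R_j$ into multiplication by $i\xi_j$, $e^{-t\|\xi\|^2}$ and $-i\xi_j/\|\xi\|$. The heat kernel \cite{R1} is positive and symmetric, satisfies $\int h_t(x,y)\,d\omega(y)=1$, and is given by
$$h_t(x,y)=c_\kappa^{-1}(2t)^{-\NN/2}e^{-(\|x\|^2+\|y\|^2)/4t}E(x,y/2t).$$
Here $c_\kappa>0$, and the Dunkl kernel $E$ satisfies $T_{j,x}E(x,y)=y_jE(x,y)$. By R\"osler's theorem \cite{R2}, $E(x,y)=\int e^{\langle\eta,y\rangle}d\mu_x(\eta)$, where $\mu_x$ is a probability measure on the convex hull of the orbit of $x$. In particular $\|\eta\|\le\|x\|$ on its support.

The product rule now gives (as in \cite{DH1})
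\begin{equation}\label{Tjh}
T_{j,x}h_t(x,y)=\frac{y_j-x_j}{2t}\,h_t(x,y),
\end{equation}
and R\"osler's theorem gives
\begin{equation}\label{mixture}
h_t(x,y)=c_\kappa^{-1}(2t)^{-\NN/2}\int e^{-A(y)^2/4t}d\mu_x(\eta),\qquad A(y)^2=\|y-\eta\|^2+\|x\|^2-\|\eta\|^2 .
\end{equation}
Thus $h_t(x,\cdot)$ is a Schwartz function and $h_t\lesssim t^{-\NN/2}$.

\begin{proof}[Proof of Theorem \ref{heat}]
For fixed $x$ and $\eta$, $A(y)$ is the distance from $(y,0)$ to a fixed point of $\mathbb R^{N+1}$, so $A$ is $1$-Lipschitz. Hence $A(z)^2\le2A(y)^2+2\|y-z\|^2$, and
$$e^{-A(y)^2/4t}\le e^{\|y-z\|^2/4t}e^{-A(z)^2/8t},\qquad
\|\nabla_ye^{-A^2/4t}\|\le\frac A{2t}e^{-A^2/4t}\le\frac{e^{-A^2/8t}}{\sqrt t}.$$
Integration against $\mu_x$ proves \eqref{harnack} and \eqref{gradient}. Next, $T_jy_j=1+\frac12\sum_{\alpha\in R}\kappa(\alpha)\alpha_j^2$. By \eqref{Tjh} in the variable $y$ and skew-symmetry,
$$\int(y_j-x_j)^2h_t\,d\omega(y)=-2t\int(y_j-x_j)\,T_{j,y}h_t\,d\omega(y)=2t\Big(1+\frac12\sum_{\alpha\in R}\kappa(\alpha)\alpha_j^2\Big).$$
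Summing over $j$ proves \eqref{moment}.
\end{proof}

From now on $j$ is fixed. By \eqref{Tjh}, the operator $Q_t=-2\sqrt t\,T_jH_t$ has the kernel
$$q_t(x,y)=\frac{x_j-y_j}{\sqrt t}\,h_t(x,y).$$
Its multiplier is $-2i\sqrt t\,\xi_je^{-t\|\xi\|^2}$. So Plancherel's theorem shows that, for $F\in L^2$,
\begin{equation}\label{truncation}
R_j^\e F:=\frac1{2\sqrt\pi}\int_\e^{1/\e}Q_tF\,\frac{dt}t\longrightarrow R_jF\qquad(\e\to0)
\end{equation}
in $L^2$, and hence almost everywhere along a subsequence. The operator $R_j$ is a skew-adjoint contraction on $L^2$ and preserves real functions.

\section{Proof of Theorem \ref{main}: The upper bound}

Let $Mg(z)=\sup_{B\ni z}|g|_B$ and $g^\sharp(z)=\sup_{B\ni z}\inf_{c\in\mathbb C}(|g-c|)_B$. We use three classical results, valid for every doubling measure on $\RN$ (see \cite{S2,ST}).
\begin{itemize}
\item Hardy--Littlewood: $M$ is bounded on $L^p$ for $1<p<\infty$.
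\item Fefferman--Stein: $\|g\|_p\lesssim\|g^\sharp\|_p$ for $g\in L^2$ and $2<p<\infty$.
\item John--Nirenberg: $(|b-b_B|^q)_B^{1/q}\lesssim\|b\|_*$ for $1\le q<\infty$.
\end{itemize}
By doubling, $|b_{B_1}-b_{B_2}|\lesssim(1+\log(r_2/r_1))\|b\|_*$ for balls $B_1\subset B_2$ of radii $r_1,r_2$. We also use Stein's maximal theorem for symmetric Markov semigroups \cite[Chapter III]{S1}, which says that $\|\sup_{t>0}|H_tg|\|_p\lesssim\|g\|_p$ for $1<p<\infty$. (Remark \ref{no Stein} gives an elementary substitute.)

The first lemma replaces the smoothness of the Riesz kernel.

\begin{lemma}\label{osc}
For $F\in L^2$ and $B=B(x_0,r)$ there is a constant $c$ such that, for almost every $x\in B$,
$$|R_jF(x)-c|\lesssim\int_0^\infty\min\Big\{1,\frac r{\sqrt t}\Big\}\big(H_t|F|^2(x)\big)^{1/2}\,\frac{dt}t .$$
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{moment},
\begin{equation}\label{small t}
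|Q_tF(x)|\lesssim\big(H_t|F|^2(x)\big)^{1/2}\qquad(t>0,\ x\in\RN).
\end{equation}
By \eqref{harnack}, \eqref{gradient} and the symmetry of $h_t$,
\begin{equation}\label{grad q}
\|\nabla_zq_t(z,y)\|\lesssim\frac1{\sqrt t}\Big(1+\frac{\|z-y\|}{\sqrt t}\Big)h_{2t}(z,y).
\end{equation}
If $t\ge r^2$ and $x,z\in B$, then \eqref{harnack} bounds the right side by $Ct^{-1/2}(1+\|x-y\|/\sqrt t)\,h_{4t}(x,y)$. The mean value theorem, Cauchy--Schwarz and \eqref{moment} therefore give
\begin{equation}\label{large t}
|Q_tF(x)-Q_tF(x_0)|\lesssim\frac r{\sqrt t}\big(H_{4t}|F|^2(x)\big)^{1/2}\qquad(t\ge r^2,\ x\in B).
\end{equation}
Take $c=\frac1{2\sqrt\pi}\int_{r^2}^\infty Q_tF(x_0)\frac{dt}t$, which converges by \eqref{small t} and $h_t\lesssim t^{-\NN/2}$. In \eqref{truncation}, use \eqref{small t} for $t<r^2$ and \eqref{large t} for $t\ge r^2$.
\end{proof}

The second lemma is the John--Nirenberg inequality for heat averages.

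\begin{lemma}\label{JN}
Let $\|b\|_*\le1$ and $1\le q<\infty$, and let $B$ have radius $r$. For $x\in B$ and $t>0$,
$$\big(H_t|b-b_B|^q(x)\big)^{1/q}\lesssim L(t):=1+|\log(t/r^2)| .$$
\end{lemma}

\begin{proof}
Write $B_z=B(z,\sqrt t)$. Averaging \eqref{harnack} over $z\in B_y$, and using Fubini's theorem and doubling, we get
$$H_tg(x)\lesssim\int g_{B_z}\,h_{2t}(x,z)\,d\omega(z)\qquad(g\ge0).$$
Take $g=|b-b_B|^q$. Both $B$ and $B_z$ lie in $B(x,\rho)$, where $\rho=2r+\sqrt t+\|x-z\|$. Hence
$$(g_{B_z})^{1/q}\lesssim1+\log\frac\rho r+\log\frac\rho{\sqrt t}\lesssim L(t)+\log\Big(1+\frac{\|x-z\|}{\sqrt t}\Big).$$
Thus $g_{B_z}\lesssim L(t)^q+\|x-z\|^2/t$, and \eqref{moment} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: the upper bound]
We may assume that $b$ is real and $\|b\|_*\le1$. Suppose first that $b$ is bounded, $p>2$ and $f\in L^2\cap L^p$. Fix $s\in(2,p)$ and define $q$ by $\frac1s+\frac2q=\frac12$. The operators
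$$M_sf=(M|f|^s)^{1/s},\qquad \mathcal Hf=\sup_{t>0}\,(H_t|f|^s)^{1/s}$$
are bounded on $L^p$. Let $B$ be a ball of radius $r$, let $z\in B$, and let $u$ be either $1$ or $b-b_B$. We claim that
\begin{equation}\label{claim}
\inf_{c\in\mathbb C}\big(|R_j(uf)-c|\big)_B\lesssim M_sf(z)+M(\mathcal Hf)(z).
\end{equation}

Split $uf=F_1+F_2$ with $F_1=uf\chi_{2B}$. The $L^2$ bound for $R_j$, H\"older's inequality and the John--Nirenberg inequality give
$$|R_jF_1|_B\le\omega(B)^{-1/2}\|F_1\|_2\lesssim M_sf(z).$$
For $x\in B$, Chebyshev's inequality and \eqref{moment} give $H_t\chi_{(2B)^c}(x)\lesssim\min\{1,t/r^2\}$. By H\"older's inequality and Lemma \ref{JN},
$$(H_t|F_2|^2)^{1/2}\le(H_t|u|^q)^{1/q}(H_t\chi_{(2B)^c})^{1/q}(H_t|f|^s)^{1/s}\lesssim L(t)\min\{1,t/r^2\}^{1/q}\,\mathcal Hf$$
on $B$. So Lemma \ref{osc}, with $\tau=t/r^2$, shows that almost everywhere on $B$
$$|R_jF_2-c|\lesssim\mathcal Hf\int_0^\infty\min\{\tau^{1/q},\tau^{-1/2}\}(1+|\log\tau|)\,\frac{d\tau}\tau\lesssim\mathcal Hf .$$
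Averaging over $B$ proves \eqref{claim}.

With $u=1$, \eqref{claim} and the Fefferman--Stein inequality give $\|R_jf\|_p\lesssim\|f\|_p$. Now write
$$[b,R_j]f=(b-b_B)R_jf-R_j((b-b_B)f).$$
Apply the H\"older and John--Nirenberg inequalities to the first term, and \eqref{claim} to the second. This gives
$$([b,R_j]f)^\sharp\lesssim M_s(R_jf)+M_sf+M(\mathcal Hf).$$
Since $[b,R_j]f\in L^2$, we conclude that $\|[b,R_j]f\|_p\lesssim\|f\|_p$. As $[b,R_j]$ is self-adjoint, the bound follows for $1<p<2$ by duality, and then for $p=2$ by interpolation.

For unbounded $b$, put $b_n=\max\{-n,\min\{b,n\}\}$, so that $\|b_n\|_*\le2$. If $f$ is bounded and compactly supported, then $b_nf\to bf$ in $L^2$. Hence $[b_n,R_j]f\to[b,R_j]f$ almost everywhere along a subsequence, and Fatou's lemma completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}: The lower bound}

We first derive the Gaussian lower bound of \cite{ADH} from Theorem \ref{heat}. By \eqref{moment} and Chebyshev's inequality, the ball $D=B(x,\sqrt{2\NN t})$ carries at least half of the mass of $h_{t/2}(x,\cdot)$. By \eqref{harnack}, $h_{t/2}(x,z)\lesssim e^{\|x-y\|^2/t}h_t(x,y)$ for $z\in D$. Integrating over $z\in D$, we obtain
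\begin{equation}\label{gauss lower}
h_t(x,y)\gtrsim\frac{e^{-\|x-y\|^2/t}}{\omega(B(x,\sqrt t))}.
\end{equation}
Given $B=B(x_0,r)$, let $\widetilde B=B(x_0-5re_j,r)$, so that $\omega(\widetilde B)\approx\omega(B)$. For $x\in B$ and $y\in\widetilde B$ we have $3r\le x_j-y_j\le\|x-y\|\le7r$. Therefore
\begin{equation}\label{nondeg}
q_t(x,y)>0\ \text{ for all }t>0,\qquad\int_{r^2}^{2r^2}q_t(x,y)\,\frac{dt}t\gtrsim\frac1{\omega(B)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}: the lower bound]
Let $\beta$ be the real or the imaginary part of $b$. Let $m$ be a median of $\beta$ on $\widetilde B$, so that each of the two sets $\{y\in\widetilde B:\pm(m-\beta(y))\ge0\}$ has measure at least $\omega(\widetilde B)/2$. Choose subsets $E_\pm$ of these sets, of measure at least $\omega(\widetilde B)/3$, on which $b$ is bounded.

Given $x\in B$, pick the sign for which $\pm(\beta(x)-m)\ge0$. Then $\pm(\beta(x)-\beta(y))\ge|\beta(x)-m|$ for all $y\in E_\pm$. By \eqref{nondeg}, for small $\e$,
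$$\pm[\beta,R_j^\e]\chi_{E_\pm}(x)=\frac1{2\sqrt\pi}\int_\e^{1/\e}\!\!\int_{E_\pm}\pm(\beta(x)-\beta(y))\,q_t(x,y)\,d\omega(y)\frac{dt}t\gtrsim|\beta(x)-m|.$$
Since $\chi_{E_\pm}$ and $\beta\chi_{E_\pm}$ are in $L^2$, \eqref{truncation} lets us replace $R_j^\e$ by $R_j$ for almost every $x$. The function $[\beta,R_j]\chi_{E_\pm}$ is the real or the imaginary part of $[b,R_j]\chi_{E_\pm}$. Averaging over $B$ and using H\"older's inequality, we get
\begin{equation}\label{test}
\big(|\beta-\beta_B|\big)_B\le2\big(|\beta-m|\big)_B\lesssim\sum_\pm\omega(B)^{-1/p}\,\|[b,R_j]\chi_{E_\pm}\|_p .
\end{equation}
The right side is at most $C\|[b,R_j]\|_{L^p\to L^p}$, because $\omega(E_\pm)\lesssim\omega(B)$.
\end{proof}

\section{Proof of Theorem \ref{compact}: Compactness}

\noindent{\bf Sufficiency.}
By Theorem \ref{main} we may assume that $b$ is Lipschitz with compact support. Then the kernel of $[b,Q_t]$ is bounded by $C_b\,t^{-1/2}\|x-y\|^2h_t(x,y)$. By \eqref{moment} and Schur's test, $\|[b,Q_t]\|_{L^2\to L^2}\lesssim C_b\sqrt t$. Also $\int q_t(x,y)^2d\omega(y)\lesssim t^{-\NN/2}$, by \eqref{moment} and $h_t\lesssim t^{-\NN/2}$. So the Hilbert--Schmidt norm of $[b,Q_t]$ is at most $C\|b\|_2\,t^{-\NN/4}$.

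It follows that the operators $[b,R_j^\e]$ are Hilbert--Schmidt and converge to $[b,R_j]$ in operator norm on $L^2$. An operator that is compact on $L^2$ and bounded on $L^{p_1}$ is compact on $L^p$ for all $p$ strictly between $2$ and $p_1$; this is Krasnosel'skii's interpolation theorem (see \cite{Cw}). With Theorem \ref{main}, it proves (i).

\medskip\noindent{\bf Necessity.}
Passing to subsequences, we may assume that the radii $r_n$ tend to $0$, or tend to $\infty$, or stay bounded while the centres tend to $\infty$. Let $g_n=\omega(B_n)^{-1/p}\chi_{E_\pm}$ be the test functions in \eqref{test} for $B_n$, with either choice of sign. They are bounded in $L^p$, and for every compact set $K$,
$$\int_Kg_n\,d\omega\lesssim\min\big\{\omega(K\cap\widetilde B_n)^{1-1/p},\ \omega(K)\,r_n^{-\NN/p}\big\}\longrightarrow0 .$$
So $g_n\to0$ weakly in $L^p$. Compactness gives $\|[b,R_j]g_n\|_p\to0$, and \eqref{test} proves (ii).\qed

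\section{The pointwise kernel estimates}

For $d(x,y)>0$ the Riesz kernel is $R_j(x,y)=\frac1{2\sqrt\pi}\int_0^\infty q_t(x,y)\frac{dt}t$. The lower bound in \cite[Theorem 1.2]{HLLW} is immediate from \eqref{nondeg}. Although we did not need them, the upper bounds also follow quickly from Theorem \ref{heat}.

\begin{proposition}\label{kernel}
Let $d=d(x,y)>0$. Then
$$\|\nabla_xR_j(x,y)\|+\|\nabla_yR_j(x,y)\|\lesssim\frac1{\|x-y\|\,\omega(B(x,d))},$$
and, if $N\ge2$,
$$|R_j(x,y)|\lesssim\frac d{\|x-y\|\,\omega(B(x,d))}.$$
\end{proposition}

By the mean value theorem, the first bound gives the two smoothness estimates of \cite[Theorem 1.1]{HLLW}. The second is the size estimate stated there.

\begin{proof}
In \eqref{mixture}, $A(y)^2$ is affine in $\eta$ and equals $\|y-\sigma x\|^2$ at $\eta=\sigma x$. Hence $A(y)\ge d$, and $h_t(x,y)\lesssim e^{-d^2/8t}h_{2t}(x,y)$. For $z\in B(x,\sqrt t)$, \eqref{harnack} gives
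$$(1+\|x-y\|/\sqrt t)^2h_{2t}(x,y)\lesssim(1+\|z-y\|/\sqrt t)^2h_{4t}(z,y).$$
Integrating in $z$ and using \eqref{moment}, we recover the estimate of \cite[Theorem 3.1]{DH1}:
\begin{equation}\label{gauss upper}
h_t(x,y)\lesssim\Big(1+\frac{\|x-y\|}{\sqrt t}\Big)^{-2}\frac{e^{-d^2/8t}}{\omega(B(x,\sqrt t))}.
\end{equation}
Put $v=d/\sqrt t$. By \eqref{volume}, $\omega(B(x,d))\lesssim(v^N+v^{\NN})\,\omega(B(x,\sqrt t))$. So \eqref{grad q}, its analogue in $y$, and \eqref{gauss upper} give
$$\frac{|q_t|}{\sqrt t}+\|\nabla_xq_t\|+\|\nabla_yq_t\|\lesssim\frac{(v^N+v^{\NN})\,e^{-v^2/16}}{\|x-y\|\,\omega(B(x,d))}.$$
Now integrate against $dt/t$, which is $2\,dv/v$ in absolute value. For $q_t$ itself there is an extra factor $\sqrt t=d/v$, and the integral converges at $v=0$ when $N\ge2$.
\end{proof}

\begin{remark}
The size estimate is stated for all $N$ in the arXiv version of \cite{HLLW}, but it fails when $N=1$ and $\kappa\equiv k>0$. In that case $d\mu_1(\eta)=c(1+\eta)^k(1-\eta)^{k-1}d\eta$ on $(-1,1)$; see \cite{R3}. By \eqref{mixture},
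$$R_1(1,y)=c'(1-y)\int_{-1}^1\frac{(1+\eta)^k(1-\eta)^{k-1}}{(1+y^2-2y\eta)^{k+1}}\,d\eta .$$
By Fatou's lemma this tends to $\infty$ as $y\to-1$, while $d/\omega(B(1,d))$ stays bounded. A similar exception for the Poisson kernel appears in \cite{DH1}. Our proof of Theorem \ref{main} covers $N=1$.
\end{remark}

\begin{remark}\label{no Stein}
The bound \eqref{gauss upper} was derived without Section 3. Summing it over dyadic annuli about the points $\sigma x$ gives $\sup_tH_t|g|(x)\lesssim\sum_{\sigma\in G}Mg(\sigma x)$. So the Hardy--Littlewood theorem can replace Stein's maximal theorem in Section 3.
\end{remark}

\end{document}
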